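\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\wn}[1]{\|#1\|_{w}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[An area law for locally gapped chains]{An area law with optimal dependence on the local dimension for locally gapped chains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that if a frustration-free spin chain has local dimension $d$, local spectral gap $\gamma$ and a unique ground state, then the entanglement entropy of that state is $O(\gamma^{-1}\log^2 d)$. For such chains this lowers the exponent $3$ in the bound of Arad, Kitaev, Landau and Vazirani to its optimal value. The dimension needs to be bounded only on a window of $O(\gamma^{-1}\log d)$ sites at the cut. For a fixed gap this width is optimal as well: we exhibit chains with local gap $1/4$ in which arbitrarily much entanglement passes through a window of order $\log d$ sites of dimension at most $d$.
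\end{abstract}

\maketitle

\section{Introduction}

This paper determines how the one-dimensional area law depends on the local dimension $d$, for frustration-free chains whose subchains are uniformly gapped. We show that the entropy of the ground state across a cut is at most of order $\log^2 d$, and that this holds as soon as about $\log d$ sites at the cut have dimension at most $d$, however large the other sites are. Neither order can be lowered. The proof of the upper bound is short. We renorm the algebra generated by the local ground state projections so that polynomials of high degree are expensive, and we factor the global ground state projection into Riesz projections of bounded norm in this Banach algebra. Optimality comes from one family of examples, built from the idempotents of a matrix algebra over a finite field.

Hastings \cite{Ha} proved that the entropy of a unique gapped ground state of a chain is bounded independently of the length. His bound is exponential in $\log d$. Arad, Landau and Vazirani \cite{ALV} made it polynomial for frustration-free chains. Arad, Kitaev, Landau and Vazirani \cite{AKLV} then obtained, for every chain with gap $\Delta$, the bound $O(\Delta^{-1}\log^3 d)$ up to logarithmic factors. These papers raised the problem of lowering the exponent $3$. One motivation was that a square lattice can be viewed as a chain of columns, so that an exponent below $2$ would give a sub-volume law in the plane, and the exponent $1$ an area law.

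The plane has since been treated by methods that keep track of its geometry. Anshu, Arad and Gosset \cite{AAG} dealt with locally gapped frustration-free systems, and a recent preprint \cite{OAI} assumes only a global gap. The work closest to ours is \cite{AAG}. It approximates the ground state projection of a locally gapped chain by polynomials of nearly optimal degree in the interaction terms. It is plausible that those polynomials also lead to the exponent $2+o(1)$ in the present problem. To reach the exact order we need an error that decays exponentially in the degree, at a rate independent of the length of the chain.

A second question is how much of the chain must be small. The argument of \cite{AKLV} uses the dimension bound on roughly $\Delta^{-1}\log^2 d$ sites near the cut. Aharonov, Harrow, Landau, Nagaj, Szegedy and Vazirani \cite{AHL} showed that some such window is needed. Using quantum expanders, they built gapped chains of four sites, with two qutrits in the middle, whose ground states have unbounded entanglement. Our examples have arbitrarily many middle sites, with a gap that does not depend on their number.

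Section 2 collects definitions and two standard estimates. In Section 3 we prove the approximation result and deduce the area law. The passage from polynomials to entropy follows \cite{ALV, AKLV}. The idea of controlling products of almost commuting projections in a norm that is not Hilbertian has a precedent in Oppenheim's work on Banach versions of property (T) \cite{Op}. Section 4 contains the examples. Their gap is estimated through angles between neighbouring projections, as is done for spin chains in \cite{FNW} and for groups in \cite{DJ, EJ, Ka}. The cyclic arrangement we use is modelled on the generation of $SL_N$ over a polynomial ring in the latter papers.

We do not settle the problem for all gapped chains. If only the full Hamiltonian is assumed to be gapped, or if frustration is allowed, the optimal exponent lies between $2$ and $3$, and we do not know its value.

\section{Preliminaries}

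Hilbert spaces are finite dimensional, projections on them are orthogonal unless they are called Riesz projections, and logarithms are to base $2$. We write $p\wedge p'$ for the projection onto the intersection of the ranges of $p$ and $p'$.

A {\em chain} consists of Hilbert spaces $\cl H_1,\dots,\cl H_n$, called sites, and an operator
$$H=h_1+\dots+h_{n-1}\quad\text{on}\quad \cl H_1\otimes\dots\otimes\cl H_n,$$
where $h_i$ is a projection acting on the sites $i$ and $i+1$. It is {\em frustration-free} if $\ker H\ne 0$, and the unit vectors of $\ker H$ are then its ground states. For an interval $I$ of sites, let $H_I$ be the sum of the terms acting inside $I$, and let $P_I$ be the projection onto $\ker H_I$. The chain has {\em local gap} $\gamma\in(0,1]$ if
$$H_I\ge\gamma(1-P_I)\quad\text{for every interval } I.$$
For a translation invariant interaction, this says that the open chains have gap at least $\gamma$. Terms with $0\le h_i\le 1$ are also covered, since replacing them by their range projections preserves all kernels and increases each $H_I$.

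A {\em cut} between two consecutive sites splits the chain into two tensor factors. If a unit vector has Schmidt coefficients $\mu_1\ge\mu_2\ge\cdots$ at the cut, then its entropy satisfies
\begin{equation}\label{renyi}
S=-\sum_i\mu_i^2\log\mu_i^2\le 2\log\sum_i\mu_i ,
\end{equation}
by concavity of the logarithm. The {\em Schmidt rank} of an operator at a cut is the least number of elementary tensors needed to write it. It is subadditive and submultiplicative. Moving the cut past a site of dimension at most $d$ changes it by a factor of at most $d^2$.

We use the detectability lemma in the following form \cite{AAV}. Let $k_1,\dots,k_s$ be projections, each of which commutes with all but at most $g$ of the others. Let $P$ be the projection onto their common kernel, and suppose that $\sum_i k_i\ge\gamma(1-P)$. Then, for any order of the factors,
\begin{equation}\label{DL}
\Big\|\prod_i(1-k_i)-P\Big\|^2\le\frac1{1+\gamma/g^2}.
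\end{equation}
It gives the following known form of the martingale condition of \cite{Na}. The argument is that of \cite{GH, AAV}.

\begin{lem}\label{mart}
Let a frustration-free chain have local gap $\gamma$. Let $I=[\alpha,\beta]$ and $J=[\alpha',\beta']$, with $\alpha\le\alpha'\le\beta\le\beta'$, have at least $2k+1$ sites in common. Then
$$\|P_IP_J-P_{I\cup J}\|\le 2(1+\sqrt\gamma)^{-k}.$$
\end{lem}

\begin{proof}
Let $E$ and $O$ be the products of the projections $1-h_i$ acting inside $I\cup J$, over even and odd $i$ respectively, and put $T=OEO$. Then $T$ is the identity on the range of $P_{I\cup J}$. By \eqref{DL}, its spectrum on the orthogonal complement lies in $[0,(1+\gamma/4)^{-1}]$.

For $1\le j\le k$, the operator $T^j=O(EO)^j$ is a product of $2j+1$ layers, which we number from the left. Call a factor $1-h_i$ of the $s$-th layer a left factor if $i\le\beta-s$, and a right factor otherwise. A right factor commutes with every left factor of the same or a later layer. So $T^j$ is a product of left factors followed by a product of right factors. The left factors act inside $I$. The right factors have $i\ge\beta-2k\ge\alpha'$, so they act inside $J$. Hence $P_IT^jP_J=P_IP_J$.

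It follows that $P_IP_J=P_If(T)P_J$ for every polynomial $f$ of degree at most $k$ with $f(1)=1$. Take
$$f(x)=\frac{C_k\big((2+\gamma/2)x-1\big)}{C_k(1+\gamma/2)},$$
where $C_k$ is the Chebyshev polynomial. Then
$$\|P_IP_J-P_{I\cup J}\|\le\|f(T)-P_{I\cup J}\|\le C_k(1+\gamma/2)^{-1}\le2(1+\sqrt\gamma)^{-k}.\qedhere$$
\end{proof}

In the other direction, small angles produce a gap \cite{FNW}.

\begin{lem}\label{angle}
Let $N\ge4$, and let $R_j$, $j\in\bb Z/N$, be projections such that $R_i$ and $R_j$ commute unless $i-j=\pm1$. Suppose that $\|R_jR_{j+1}-R_j\wedge R_{j+1}\|\le1/4$ for all $j$. Then for every $\Sigma\subseteq\bb Z/N$, the nonzero eigenvalues of $\sum_{j\in\Sigma}(1-R_j)$ are at least $1/2$.
\end{lem}

\begin{proof}
Put $k_j=1-R_j$. Decompose the pair $R_j,R_{j+1}$ into irreducible blocks, which have dimension one or two. On a two dimensional block the eigenvalues of $k_j+k_{j+1}$ are $1\pm c$, where $c\le1/4$ is the cosine of the angle between the ranges. So $(k_j+k_{j+1})^2\ge\frac34(k_j+k_{j+1})$, that is,
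$$k_jk_{j+1}+k_{j+1}k_j\ge-\tfrac14(k_j+k_{j+1}).$$
Products of commuting projections are positive. Hence $X=\sum_{j\in\Sigma}k_j$ satisfies $X^2\ge X/2$.
\end{proof}

\section{An area law for locally gapped chains}

The main step concerns a row of almost commuting projections and makes no reference to tensor products. Its point is that the rate $4^{-D}$ does not depend on the number of projections.

\begin{thm}\label{approx}
Let $p_0,\dots,p_L$ be projections, and put $Q_j=p_0\wedge\dots\wedge p_j$. Suppose that
\begin{enumerate}
\item[(i)] $p_ip_j=p_jp_i$ whenever $|i-j|\ge2$;
\item[(ii)] $\|[p_j,p_{j+1}]\|\le10^{-8}$ for $0\le j<L$;
\item[(iii)] $\|Q_jp_{j+1}-Q_{j+1}\|\le1/2$ for $0\le j<L$.
\end{enumerate}
Then for every integer $D\ge0$ there is a noncommutative polynomial $K_D$ in $p_0,\dots,p_L$, of total degree at most $D$, such that
$$\|K_D-Q_L\|\le20^{L+1}\,4^{-D}.$$
\end{thm}

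\begin{proof}
Let $\cl A$ be the unital algebra generated by the $p_j$, and let $\cl A_s$ be the space of polynomials in them of degree at most $s$. For $x\in\cl A$ put
$$\wn{x}=\inf\Big\{\sum_s4^s\|x_s\| : x=\sum_sx_s,\ x_s\in\cl A_s\Big\},$$
the sums being finite. This is a submultiplicative norm which dominates the operator norm, and $\wn{1}=1$. As $\cl A$ is finite dimensional, it is a Banach algebra. With $\varepsilon=10^{-8}$ we have
$$\wn{p_j}\le4,\qquad\wn{[p_j,p_{j+1}]}\le16\varepsilon.$$

Set $Q_{-1}=1$. We construct elements $z_j$ of the unital algebra generated by $p_0,\dots,p_j$ such that
\begin{equation}\label{ind}
Q_j=z_jQ_{j-1},\qquad\wn{z_j}\le20,\qquad\wn{[p_{j+1},z_j]}\le\frac1{40},
\end{equation}
the last condition being omitted for $j=L$. We start with $z_0=p_0$. Given $z_j$ with $j<L$, write $p=p_{j+1}$ and
$$y=p-[p,z_j].$$
Let $\Gamma$ be the circle $|\lambda-1|=1/2$. For $\lambda\in\Gamma$, the resolvent
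$$(\lambda-p)^{-1}=(\lambda-1)^{-1}p+\lambda^{-1}(1-p)$$
satisfies $\wn{(\lambda-p)^{-1}}\le20$. Since $\wn{y-p}\le1/40$, the Neumann series gives $\wn{(\lambda-y)^{-1}}\le40$. So the Riesz projection
$$z_{j+1}=\frac1{2\pi i}\oint_\Gamma(\lambda-y)^{-1}\,d\lambda$$
lies in the unital algebra generated by $p_0,\dots,p_{j+1}$, and $\wn{z_{j+1}}\le20$.

To verify the first condition in \eqref{ind}, note that $z_jQ_j=z_jQ_{j-1}Q_j=Q_j$. By (i), $p$ commutes with $Q_{j-1}$, so $z_jpQ_j=z_jQ_{j-1}pQ_j=Q_jpQ_j$. Therefore
$$yQ_j=pQ_j-pz_jQ_j+z_jpQ_j=Q_jpQ_j.$$
Thus $y$ leaves the range of $Q_j$ invariant and acts there as the positive operator $Q_jpQ_j$. This operator is the identity on the range of $Q_{j+1}$. By (iii), it has norm at most $1/4$ on the range of $Q_j-Q_{j+1}$. Restricting the integral to the range of $Q_j$, we obtain $z_{j+1}Q_j=Q_{j+1}$.

For the last condition, suppose that $j+1<L$ and put $p'=p_{j+2}$. By (i), $p'$ commutes with $z_j$. Hence
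$$[p',y]=[p',p]-\big[[p',p],z_j\big],\qquad\wn{[p',y]}\le41\cdot16\varepsilon.$$
Since $[p',(\lambda-y)^{-1}]=(\lambda-y)^{-1}[p',y](\lambda-y)^{-1}$, we get
$$\wn{[p',z_{j+1}]}\le\tfrac12\cdot40^2\cdot41\cdot16\,\varepsilon<\tfrac1{40}.$$
This completes the induction.

Now $Q_L=z_L\cdots z_0$, so $\wn{Q_L}\le20^{L+1}$. Write $Q_L=\sum_sx_s$ with $x_s\in\cl A_s$ and $\sum_s4^s\|x_s\|\le4\cdot20^{L+1}$, and take $K_D=\sum_{s\le D}x_s$.
\end{proof}

We can now prove the area law.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let a frustration-free chain have local gap $\gamma$ and a ground state $\xi$ that is unique up to a phase. Let $d\ge2$, and let $W$ be an interval of at least $C\gamma^{-1}\log d$ sites, each of dimension at most $d$. Then at every cut between two sites of $W$, the entropy and the Schmidt coefficients of $\xi$ satisfy
$$S\le2\log\sum_i\mu_i\le C\gamma^{-1}\log^2d.$$
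No bound is assumed on the dimensions of the sites outside $W$.
\end{thm}

\begin{proof}
Put
$$r=2\lceil29/\sqrt\gamma\,\rceil+1,\qquad L=\lceil2r\log d\rceil+1,\qquad b=2L^2.$$
Then $r\le61/\sqrt\gamma$ and $3\le L\le3r\log d$. If $C$ is large enough, we may shrink $W$ so that it has exactly $Lr$ sites and still contains the given cut. Divide it into consecutive blocks $B_1,\dots,B_L$ of $r$ sites each. Let $I_0$ consist of $B_1$ and all sites to its left, let $I_L$ consist of $B_L$ and all sites to its right, and put $I_j=B_j\cup B_{j+1}$ for $0<j<L$.

Let $p_j=P_{I_j}$. In the notation of Theorem~\ref{approx}, we have $Q_j=P_{I_0\cup\dots\cup I_j}$, and $Q_L$ is the projection onto $\bb C\xi$. Condition (i) holds because $I_i$ and $I_j$ are disjoint for $|i-j|\ge2$. Both $I_j$ and $I_0\cup\dots\cup I_j$ meet $I_{j+1}$ in $B_{j+1}$. Since $1+\sqrt\gamma\ge2^{\sqrt\gamma}$, Lemma~\ref{mart} gives
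$$\|p_jp_{j+1}-p_j\wedge p_{j+1}\|\le2^{-28},\qquad\|Q_jp_{j+1}-Q_{j+1}\|\le2^{-28}.$$
As $2^{-27}<10^{-8}$, conditions (ii) and (iii) follow. We obtain polynomials $K_D$ with
\begin{equation}\label{err}
\|K_D-Q_L\|\le\delta_D:=2^{b-2D}.
\end{equation}

Next we bound the Schmidt rank of $K_D$. For $0<j<L$, the cut between $B_j$ and $B_{j+1}$ is crossed only by $p_j$, whose Schmidt rank there is at most $d^{2r}$. In a monomial of degree at most $D$, one of these $L-1$ projections occurs at most $D/(L-1)$ times. We move the corresponding cut to the given one, past at most $Lr$ sites of $W$. This shows that the Schmidt rank of the monomial at the given cut is at most
$$d^{\,2rD/(L-1)+2rL}\le2^{D+L(L-1)}.$$

To count monomials, take $p_{i_1}\cdots p_{i_s}$ and interchange two neighbouring factors whenever $i_{t+1}\le i_t-2$. This does not change the operator and decreases the number of inversions. So we may assume that $i_{t+1}\ge i_t-1$ for all $t$. Then $(i_t+t)_{t\le s}$ is a nondecreasing sequence in $\{1,\dots,L+s\}$, and there are at most $2^{L+2s}$ such sequences. Hence at most $2^{L+2D+1}$ different operators are monomials of degree at most $D$. Altogether, the Schmidt rank of $K_D$ at the given cut is at most
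\begin{equation}\label{rank}
\rho_D:=2^{3D+b}.
\end{equation}

The rest is the bootstrapping argument of \cite{ALV}. Let $x$ be a unit vector which is a product across the cut and has $\langle x,\xi\rangle=\mu_1$. By \eqref{err} and \eqref{rank}, the vector $K_Dx$ has at most $\rho_D$ nonzero Schmidt coefficients, and
\begin{equation}\label{vec}
\|K_Dx-\mu_1\xi\|\le\delta_D.
\end{equation}
Every $p_j$ fixes $\xi$, so $\xi$ is an eigenvector of $K_D^*$. By \eqref{err}, its eigenvalue has modulus at least $1-\delta_D$. Consequently
$$(1-\delta_D)\mu_1\le|\langle K_Dx,\xi\rangle|\le\mu_1\sqrt{\rho_D}\,\|K_Dx\|\le\mu_1\sqrt{\rho_D}\,(\mu_1+\delta_D).$$
For $D=3b+4$ we have $\sqrt{\rho_D}=2^{5b+6}$ and $\sqrt{\rho_D}\,\delta_D=1/4$. It follows that $\mu_1\ge2^{-5b-7}$.

Now \eqref{vec} and the Eckart--Young theorem give, for every $D\ge0$,
$$\Big(\sum_{i>\rho_D}\mu_i^2\Big)^{1/2}\le\delta_D/\mu_1\le2^{6b+7-2D}.$$
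Applying the Cauchy--Schwarz inequality on the ranges $i\le\rho_0$ and $\rho_D<i\le\rho_{D+1}$, we find
$$\sum_i\mu_i\le2^{b/2}+\sum_{D\ge0}2^{(3D+3+b)/2}\,2^{6b+7-2D}\le2^{7b+11}.$$
Since $b\le18\cdot61^2\,\gamma^{-1}\log^2d$, the theorem follows from \eqref{renyi}.
\end{proof}

\begin{cor}\label{area}
Suppose that a frustration-free chain has local gap $\gamma$, a unique ground state, and sites of dimension at most $d$, where $d\ge2$. Then the entropy of the ground state at every cut is at most $C\gamma^{-1}\log^2d$.
\end{cor}

\begin{proof}
If the number $n$ of sites is at least $C\gamma^{-1}\log d$, apply Theorem~\ref{main} with $W$ the whole chain. Otherwise use $S\le n\log d$.
\end{proof}

\begin{rem}
The local gap entered only through Lemma~\ref{mart}. With a gap for the full chain alone, that lemma still applies to two intervals which cover the chain. It no longer applies to the short intervals $I_j$, and we lose condition (ii) of Theorem~\ref{approx}.
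\end{rem}

\section{A long window that does not bound the entanglement}

The example of \cite{AHL} has two small sites between two large ones. In this section we place about $\log d$ sites of dimension at most $d$ between the large ones, while the local gap stays equal to $1/4$. We first build a system on a ring and then fold it into a chain.

Let $q=53$, let $m\ge2$ be even, and put $N=2m$. Let $\cl E$ be the set of rank one idempotents in $M_N(\bb F_q)$, so that $|\cl E|\le q^{2N}$. For idempotents, we write $e\perp f$ if $ef=fe=0$, and $e\le g$ if $eg=ge=e$. An idempotent $g$ of rank two has $q(q+1)$ ordered decompositions $g=e+f$ with $e,f\in\cl E$ and $e\perp f$. Let $u_g\in\ell^2(\cl E^2)$ be the normalized indicator function of the set of these pairs, and let $P$ be the projection onto the span of all the $u_g$. Subscripts on $P$ indicate the two tensor factors on which it acts.

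\begin{prop}\label{three}
On $\ell^2(\cl E^3)$ we have $\|P_{12}P_{23}-P_{12}\wedge P_{23}\|\le1/4$.
\end{prop}

\begin{proof}
The span $\cl G$ of the mutually orthogonal triples reduces both projections.

In $\cl G^\perp$, the range of $P_{12}$ is spanned by the vectors $u_g\otimes\delta_f$ with $g\not\perp f$, and these have disjoint supports. Suppose that $e\in\cl E$ satisfies $e\le g$ and $e\perp f$. If $fg\ne0$, then the range of $e$ must be the line $\ker f\cap\ran g$. If $gf\ne0$, then $\ker e\cap\ran g$ must be the line $\ran gf$. In either case, at most a fraction $1/(q+1)$ of the rank one idempotents $e\le g$ are orthogonal to $f$. Since $P_{23}$ annihilates the triples whose last two entries are not orthogonal, $\|P_{23}P_{12}\|\le(q+1)^{-1/2}<1/4$ on $\cl G^\perp$.

The space $\cl G$ splits according to the value of $e_1+e_2+e_3$. Each summand can be identified with the functions of an orthogonal triple $(e_1,e_2,e_3)$ of rank one idempotents in $M_3(\bb F_q)$. There $P_{12}$ and $P_{23}$ are the conditional expectations given $e_3$ and given $e_1$. Let $T$ be the transition matrix of the simple random walk on the rank one idempotents of $M_3(\bb F_q)$, two of them being adjacent when they are orthogonal. It suffices to show that $T$ has norm at most $1/4$ on the functions of mean zero.

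This graph has $q^2(q^2+q+1)$ vertices and degree $\kappa=q(q+1)$. Write two vertices as $e=v\varphi$ and $e'=v'\varphi'$, with column vectors $v,v'$ and row vectors $\varphi,\varphi'$. If $\tr(ee')=(\varphi v')(\varphi'v)\ne1$, then
$$\bb F_q^3=\mathrm{span}\{v,v'\}\oplus(\ker\varphi\cap\ker\varphi'),$$
and $e,e'$ have exactly one common neighbour. Call the remaining pairs exceptional. To count them, let $e$ be the first diagonal matrix unit and normalize $v'_1=\varphi'_1=1$. The condition on $e'$ becomes $v'_2\varphi'_2+v'_3\varphi'_3=0$. So each vertex has $q^3+q^2-q$ exceptional partners and $q^4+q$ others.

Thus $T^2=\kappa^{-2}J+X-Y$. Here $J$ is the matrix of ones, $X$ is the part of $T^2$ supported on the exceptional pairs, and $Y$ is $\kappa^{-2}$ times the indicator of those pairs. Both $X$ and $Y$ are symmetric with nonnegative entries, and their row sums are
$$1-\frac{q^4+q}{\kappa^2}\le\frac2q\qquad\text{and}\qquad\frac{q^3+q^2-q}{\kappa^2}\le\frac1q.$$
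On the functions of mean zero, therefore, $\|T\|^2\le3/q<1/16$.
\end{proof}

Let $\bb K=\bb F_q(t)$ be a finite field, with $t\ne0,1$. For an idempotent $e\in M_N(\bb F_q)$ put
$$t^e=1+(t-1)e\in GL_N(\bb K),$$
so that $t^{e+f}=t^et^f$ when $e\perp f$. Let $\pi:GL_N(\bb K)\to U(k)$ be a representation whose restriction to $SL_N(\bb K)$ is irreducible. One choice is the trivial representation. Another is the representation on the functions of mean zero on the projective space of $\bb K^N$, on which $SL_N(\bb K)$ acts doubly transitively. The dimension of the latter tends to infinity with $|\bb K|$.

We identify $M_k(\bb C)$, with the Hilbert--Schmidt norm, with a tensor product $\cl H_A\otimes\cl H_B$ of two spaces of dimension $k$. Left multiplications act on $\cl H_A$ and right multiplications on $\cl H_B$. Our Hilbert space is
$$\ell^2(\cl E^N)\otimes M_k(\bb C),$$
viewed as the space of matrix valued functions $F(e_1,\dots,e_N)$. Define unitaries on it by
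$$UF=\pi(t^{e_1})F,\qquad VF=F\pi(t^{e_m}),$$
and projections, indexed by $\bb Z/N$, by
$$R_N=UP_{N,1}U^*,\qquad R_m=VP_{m,m+1}V^*,\qquad R_j=P_{j,j+1}\quad(j\ne m,N).$$

We fold the ring into a chain with sites $0,\dots,m+1$. Site $0$ is $\cl H_A$ and site $m+1$ is $\cl H_B$. For $1\le i\le m$, site $i$ carries the two variables $e_i$ and $e_{N+1-i}$. The interaction terms are
$$h_0=1-R_N,\qquad h_i=1-R_iR_{N-i}\quad(0<i<m),\qquad h_m=1-R_m.$$
Each $h_i$ is a projection acting on the sites $i$ and $i+1$. The sites $1,\dots,m$ have dimension at most $d=q^{8m}$, whatever $\pi$ is.

\begin{thm}\label{example}
This chain is frustration-free, has local gap $1/4$, and has a unique ground state. At the cut between the sites $m/2$ and $m/2+1$, the entropy of the ground state is at least
$$\log k+2m^2\log q.$$
\end{thm}

\begin{proof}
We begin with the gap. Projections $R_i,R_j$ with distinct, nonadjacent indices act on different tensor factors. We claim that each adjacent pair is unitarily equivalent to the corresponding pair of copies of $P$. For $R_{N-1},R_N$ this is achieved by $U$, which commutes with $P_{N-1,N}$. For $R_N,R_1$ use left multiplication by $\pi(t^{e_1}t^{e_2})$. It commutes with $P_{12}$, because it equals $\pi(t^g)$ on the support of $u_g$. It conjugates $P_{N,1}$ to $R_N$, because left multiplication by $\pi(t^{e_2})$ commutes with $P_{N,1}$. In the same way, the two pairs containing $R_m$ are handled by $V$ and by right multiplication by $\pi(t^{e_{m-1}}t^{e_m})$.

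By Proposition~\ref{three}, the $R_j$ therefore satisfy the hypotheses of Lemma~\ref{angle}. For commuting projections $R,R'$ we have
$$1-RR'\ge\tfrac12\big((1-R)+(1-R')\big),$$
and the two sides have the same kernel. Hence $H_I\ge\frac14(1-P_I)$ for every interval $I$.

Next let $F$ be fixed by all the $R_j$. By a {\em move at $j$} we mean the replacement of an orthogonal pair $(e_j,e_{j+1})$ by another one with the same sum. On the support of $F$ we have $e_j\perp e_{j+1}$ for all $j$, and the support is invariant under moves. Interchanging $e_j$ and $e_{j+1}$ is a move. So $F$ is supported on the set $\Omega$ of mutually orthogonal $N$-tuples.

On $\Omega$ put $E=e_1+\dots+e_m$ and $G=\pi(t^E)^{-1}F$. For $j\ne m$, the equation $R_jF=F$ says exactly that $G$ is invariant under moves at $j$. The elements of $\Omega$ are the tuples $(g\epsilon_{jj}g^{-1})_j$ with $g\in GL_N(\bb F_q)$, where the $\epsilon_{ij}$ are the matrix units. Multiplying $g$ on the right by an element of the copy of $GL_2(\bb F_q)$ on the coordinates $j,j+1$ is a move at $j$. The copies with $j\ne m$ generate $GL_N(\bb F_q)$, so $G$ is constant on $\Omega$.

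The remaining equation $R_mF=F$ now says that $\pi(t^{e_m})G\pi(t^{e_m})^{-1}$ is invariant under moves at $m$. Equivalently, $G$ commutes with $\pi(\Lambda)$, where $\Lambda$ is generated by the elements $(t^e)^{-1}t^{e'}$ for which $e,e'\in\cl E$ lie below a common idempotent of rank two. For distinct $i,j,l$, the group $\Lambda$ contains
$$(t^{\epsilon_{ii}})^{-1}t^{\epsilon_{ii}+\epsilon_{ij}}=1+(1-t^{-1})\epsilon_{ij}\qquad\text{and}\qquad(t^{\epsilon_{ll}})^{-1}t^{\epsilon_{ii}}.$$
Conjugation by the second element multiplies the coefficient of $\epsilon_{ij}$ in the first by $t$. As $q$ is prime, the powers of $t$ generate $\bb K$ additively. So $\Lambda$ contains all elementary matrices, and hence $SL_N(\bb K)$. By Schur's lemma $G$ is a scalar. Conversely, a constant scalar $G$ satisfies all the equations. Thus $\ker H$ is spanned by
$$F=1_\Omega\,\pi(t^{e_1}\cdots t^{e_m}).$$

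Finally, we compute the entropy. Left multiplication by $\pi(t^{e_1}\cdots t^{e_{m/2}})^{-1}$ is a unitary on the left of the cut. Right multiplication by $\pi(t^{e_{m/2+1}}\cdots t^{e_m})^{-1}$ is a unitary on the right of the cut. Together they take $F$ to $1_\Omega\otimes I_k$. The identity matrix $I_k$ has $k$ equal Schmidt coefficients.

Each side of the cut carries $m$ of the variables $e_j$. For an idempotent $f$ of rank $m$, let $\chi_f$ be the indicator function of its ordered decompositions into orthogonal elements of $\cl E$. Then
$$1_\Omega=\sum_f\chi_f\otimes\chi_{1-f}.$$
The $\chi_f$ have disjoint supports and equal norms. There are at least $q^{m^2}$ subspaces of dimension $m$ in $\bb F_q^{2m}$, and each has $q^{m^2}$ complements, so the sum has at least $q^{2m^2}$ terms. Hence $F$ has at least $kq^{2m^2}$ nonzero Schmidt coefficients, all equal.
\end{proof}

\begin{cor}
Fix $\gamma\le1/4$. In Theorem~\ref{main}, the required length of $W$ cannot be reduced to $o(\log d)$, even if the conclusion is weakened to an arbitrary finite bound depending on $d$. In Theorem~\ref{main} and Corollary~\ref{area}, the entropy bound cannot be reduced to $o(\log^2d)$.
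\end{cor}

\begin{proof}
In Theorem~\ref{example} we have $m=\log d/(8\log q)\ge(\log d)/46$. For the first assertion, fix $m$ and let $k\to\infty$. For the second, take $\pi$ trivial. Then every site has dimension at most $d$, and the entropy is at least $(\log^2d)/184$.
\end{proof}

\end{document}
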